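\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}

\numberwithin{equation}{section}
\setenumerate{leftmargin=*}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\clJ}{\overline{J}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}
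\renewcommand{\phi}{\varphi}

\title[A short proof for Maxwell interface problems]{A short proof of local
wellposedness for quasilinear Maxwell interface problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35L60, 35Q61}
\keywords{Quasilinear Maxwell system, interface conditions, characteristic boundary,
Lie derivatives, blow-up criterion, continuous dependence}

\begin{document}

\begin{abstract}
Schnaubelt and Spitz proved that the quasilinear Maxwell system with an interface and a
perfectly conducting boundary is locally wellposed in piecewise $H^m$ for $m\ge3$, with a
blow-up criterion in the Lipschitz norm. We give a short, self-contained proof of their
theorem. Higher regularity is obtained on the domain itself, by means of Lie derivatives
along tangential vector fields. All nonlinear estimates come from one linear inequality
whose constant involves only the Lipschitz norm of the coefficient. Neither the coefficients
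nor compatible data have to be smoothed.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Electromagnetic waves in a composite nonlinear medium obey Maxwell equations whose material
laws jump across surfaces. For instantaneous laws one arrives at a quasilinear symmetric
hyperbolic system, which on the whole space is covered by Kato's theory \cite{Kato75}.
Interfaces and perfectly conducting boundaries are characteristic for this system, and the
general theory of such problems \cite{Gues,Secchi} gives fewer normal than tangential
derivatives. Spitz \cite{SpitzLin,SpitzNonlin} showed that no derivatives are lost at a
perfectly conducting boundary. Schnaubelt and Spitz \cite{SS} extended this result to
interfaces. The purpose of this paper is to give a simpler proof of their main theorem.

Let the possibly unbounded domain $G\subseteq\R^3$ be the disjoint union of two domains
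$G_\pm$ and the interface $\Sigma=\partial G_-$. We denote by $\nu$ the outer unit normal of
$G_+$ and by $[v]=v_+-v_-$ the jump across $\Sigma$. For $u=(\bE,\bH)$ with values in $\R^6$
we put
\[
 Mu=(-\curl\bH,\curl\bE),\qquad B_{\partial G}u=\bE\times\nu,\qquad
 B_\Sigma u=([\bE\times\nu],[\bH\times\nu]).
\]
The problem studied in \cite{SS} is
\begin{equation}\label{NL}
 \left\{\begin{aligned}
 \chi(u)\partial_tu+Mu+\sigma(u)u&=f &&\text{in } G_+\cup G_-,\\
 B_{\partial G}u&=0 &&\text{on }\partial G,\\
 B_\Sigma u&=g &&\text{on }\Sigma,\\
 u(t_0)&=u_0.
 \end{aligned}\right.
\end{equation}
The matrices $\chi$ and $\sigma$ may also depend on $x$, and $\chi$ is symmetric and positive
definite. In applications $\chi$ is the derivative of $(\boldsymbol D,\boldsymbol B)$ with
respect to $(\bE,\bH)$, $\sigma$ is the conductivity, and $f$ and $g$ are given by volume and
surface currents. Theorem~7.3 of \cite{SS}, which is Theorem~\ref{ThmMain} below, asserts for
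compatible data of regularity $m\ge3$ that
\begin{enumerate}
 \item there is exactly one maximal solution which is piecewise $H^m$,
 \item it continues as long as its gradient is bounded and its values stay in a compact part
 of the domain of the material laws,
 \item the map from data to solutions is continuous at order $m$ and Lipschitz at order $m-1$.
\end{enumerate}

The proof in \cite{SS} localizes the linearized problem and reflects it to a $12\times12$
system on a half-space, whose boundary matrices are then made constant. To this system one
applies Eller's $L^2$-theory \cite{Eller} and three regularization procedures. They require
smooth coefficients, and hence a correction of the data which restores compatibility. Two
nested fixed point arguments reassemble the local solutions. Substantial parts of the
argument are taken over from \cite{SpitzThesis,SpitzLin,SpitzNonlin}. We know of no other
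proof. The half-space case with $m=3$ is presented in the lecture notes \cite{Notes}, and
\cite{DNS} reviews more recent work on Maxwell interface problems.

Our proof uses no result of these papers. It is based on four observations about the linear
operator $L=A\partial_t+M$ with a Lipschitz coefficient $A(t,x)$.

First, $M$ is skew-adjoint on $\cD=H_0(\curl,G)\times H(\curl,G)$, and this space already
encodes the homogeneous interface conditions. The $L^2$-theory for $g=0$ is thus elementary.
The data $g$ admitted in \cite{SS} lack half a time derivative for a reduction to $g=0$. We
treat them by duality and a short trace estimate. This is the only step in which the equation
is written in charts, and it is not needed if $g=0$.

Second, the flow of a vector field tangent to $\Sigma\cup\partial G$ preserves $\cD$ and the
form of the Maxwell system. Difference quotients along such flows give tangential and interior
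regularity without smoothing $A$. A pointwise inequality then yields the normal derivative.

Third, we express compatibility by the existence of a function which solves the problem to a
given order at the initial time. In this form it passes at once to the differentiated
problems, so that the regularity theorem becomes a plain induction.

Fourth, we bound $u$ in terms of $L\partial^\alpha u$ instead of $\partial^\alpha Lu$. The
constant then involves only first derivatives of $A$. This one estimate
(Theorem~\ref{ThmApriori}) yields local existence, the blow-up criterion, and both continuity
statements.

The individual tools have a history. The recovery of normal derivatives from the divergence
and Gronwall's lemma is the key idea of \cite{SpitzLin}, and Lemma~\ref{LemNormal} is a
coordinate-free relative of Proposition~4.3 in \cite{SS}. The $L^2$-theory with boundary data
in $L^2(H^{1/2})$, which we reprove for our system, is due to Eller \cite{Eller}. The use of
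duality and hidden trace regularity is familiar from \cite{LLT}. Lie derivatives are commuted
with the Maxwell equations in \cite{CK}, and they are taken along tangential fields in
\cite{Lindblad}. Solving first for the time derivative is a device from
\cite{DH,Kato85,SpitzLin}. The fixed point scheme and the use of Moser's inequality are
classical \cite{Majda} and also appear in \cite{SS,SpitzNonlin}. The comparison with a smoothed
solution in Lemma~\ref{LemConv} is in the spirit of \cite{BS}. Besides textbook facts on
Sobolev spaces, we rely only on Calder\'on's commutator estimate \cite{Calderon}.

Section~\ref{SecSpaces} contains notation and product estimates. The linear problem is solved
in $L^2$ in Section~\ref{SecL2}, estimated in Section~\ref{SecApriori}, and solved in higher
regularity in Section~\ref{SecReg}. We construct local solutions of \eqref{NL} in
Section~\ref{SecLocal} and prove the main theorem in Section~\ref{SecMain}.

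\section{Function spaces and compatibility conditions}\label{SecSpaces}

\textbf{Standing notation:} We fix an integer $m\ge3$ and put $\Omega=G_+\cup G_-$. As in
\cite{SS}, $\Sigma$ and $\partial G$ are uniform $C^{m+2}$-boundaries at positive distance from
each other, cf.\ \cite{AF}. Thus there is a radius $\rho>0$ such that for each
$x\in\partial G_\pm$ the ball $B(x,\rho)$ lies in the domain of a chart flattening
$\partial G_\pm$, and these charts and their inverses are uniformly bounded in $C^{m+2}$. All
constants may depend on $G_\pm$, $m$, $\chi$, and $\sigma$.

Derivatives are taken in $\Omega$, so that $\cH^k=H^k(\Omega)$ is the space of piecewise
$H^k$-functions. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of
$L^2=L^2(\Omega)$. Let $J=(0,T)$, $Q_t=(0,t)\times\Omega$, $Q=Q_T$, and
$\dot v=\partial_tv=\partial_0v$. Multi-indices belong to $\N_0^4$. We set
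\begin{align*}
 |v(t)|_k^2&=\sum_{|\alpha|\le k}\|\partial^\alpha v(t)\|^2,&
 \cG_k(J)&=\bigcap_{j=0}^kC^j(\clJ,\cH^{k-j}),\\
 E_k(J)&=\bigcap_{j=0}^kH^j(J,H^{k+\frac12-j}(\Sigma)),&
 W_k(J)&=\bigcap_{j=0}^kH^j(J,\cH^{k+1-j}),
\end{align*}
and often omit $J$. The norm of $\cG_k$ is $\sup_t|v(t)|_k$. Note that
$H^k(Q)\hookrightarrow\cG_{k-1}$. Interface data $g=(g^1,g^2)\in E_k$ are always pairs of
tangential fields, as the equation $B_\Sigma u=g$ requires. We have $M=\sum_{j=1}^3M_j\partial_j$
with constant symmetric matrices $M_j$. For $\xi\in\R^3$ and $a=(a^1,a^2)\in\R^6$ we write
\[
 M(\xi)a=\sum\nolimits_j\xi_jM_ja=(-\xi\times a^2,\xi\times a^1),\qquad
 \xi\cdot a=(\xi\cdot a^1,\xi\cdot a^2).
\]
Likewise, $\div$ and $3\times3$ matrices act on both halves of a vector in $\R^6$.

We recall some standard facts. The domains $G_\pm$ have extension operators which are bounded
on all spaces $W^{k,p}$, see \cite[Chapter~VI]{Stein}. Hence $\cH^1\hookrightarrow L^4$ and
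\begin{equation}\label{Agmon}
 \|v\|_{L^\infty}^2\lesssim\|v\|_{\cH^1}\|v\|_{\cH^2}.
\end{equation}
Extending also in time, one obtains Moser's inequality \cite[Section~13.3]{Taylor}
\begin{equation}\label{Moser}
 \|\partial^{\beta_1}V\cdots\partial^{\beta_l}V\|_{L^2(Q_t)}\lesssim
 \|V\|_{L^\infty(Q_t)}^{l-1}\|V\|_{H^j(Q_t)},\qquad|\beta_1|+\dots+|\beta_l|\le j,
\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$. In such products each factor $V$ stands
for some component of $V$.

Let $H_0(\curl,G)$ be the closure of the test functions in $H(\curl,G)$. The curl operators on
these two spaces are mutually adjoint. Therefore $M$ is skew-adjoint in $L^2$ on
\[
 \cD=H_0(\curl,G)\times H(\curl,G).
\]
By Green's formula, $v\in\cH^1$ belongs to $\cD$ if and only if $B_{\partial G}v=0$ and
$B_\Sigma v=0$, cf.\ \cite[Chapter~3]{Monk}. The charts provide an extension
$\nu\in C_b^{m+1}(\R^3)$ of the normal. They also provide a right inverse $\mathcal R$ of the
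trace which is bounded from $H^{k+1/2}(\Sigma)$ to $H^{k+1}(G_-)$ for all $0\le k\le m$. To $g$
we associate the function
\begin{equation}\label{Lift}
 w=(\mathcal Rg^1\times\nu,\mathcal Rg^2\times\nu)\ \text{ on }G_-,\qquad w=0\ \text{ on }G_+.
\end{equation}
Then $B_\Sigma w=g$ and $\|w\|_{W_k}\lesssim\|g\|_{E_k}$ for $k\le m$. The boundary and
interface conditions in \eqref{NL} thus say that $u(t)-w(t)\in\cD$.

The fields on $G_\pm$ take values in given domains $\cU_\pm\subseteq\R^6$. The letter $K$ always
denotes a pair of compact sets $K_\pm\subseteq\cU_\pm$, and $v$ \emph{has values in} $K$ if
$v_\pm$ has values in $K_\pm$. Let $\ML^k$ consist of the functions $c(x,y)$ which are $C^k$ on
$G_\pm\times\cU_\pm$ and whose derivatives of order $0,\dots,k$ are bounded on
$G_\pm\times K_\pm$ for every $K$. We write $c(v)=c(\cdot,v)$. If $k\ge1$, then $c$ is Lipschitz
in $y\in K_\pm$, uniformly in $x$. (Use the mean value theorem for nearby points and
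boundedness for the others.) We assume throughout that
\[
 \chi,\sigma\in\ML^m\qquad\text{and}\qquad\chi=\chi^T\ge\eta>0.
\]

The chain rule produces finite sums of the form
\[
 P(v,V)=\sum c(v)\,\partial^{\beta_1}V\cdots\partial^{\beta_l}V,\qquad
 l\ge1,\quad|\beta_1|+\dots+|\beta_l|\le j,
\]
with coefficients $c\in\ML^0$. We call them \emph{expressions of weight} $j$. The next lemma
estimates them at a fixed time.

\begin{lem}\label{LemProd}
Let $0\le j\le m-1$.
\begin{enumerate}
\item If $|\beta_1|+\dots+|\beta_l|\le j$, then
\[
 \|\phi\,\partial^{\beta_1}V_1\cdots\partial^{\beta_l}V_l\|
 \lesssim\|\phi\|_{\cH^j}|V_1|_{m-1}\cdots|V_l|_{m-1}.
\]
\item Let $P$ have weight $j$, let $v,\tilde v$ have values in $K$, and let
$|V|_{m-1},|\tilde V|_{m-1}\le R$. Then $\|P(v,V)\|\le C(R,K)$. If $v=\tilde v$ or if the
coefficients of $P$ belong to $\ML^1$, then
\[
 \|P(v,V)-P(\tilde v,\tilde V)\|\le C(R,K)\big(\|v-\tilde v\|_{\cH^j}+|V-\tilde V|_j\big).
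\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The factor $\partial^{\beta_i}V_i$ lies in $\cH^{m-1-|\beta_i|}$. We estimate it in
$L^\infty$ if it lies in $\cH^2$, so that only factors with $|\beta_i|\ge m-2$ remain. For
$j=0$ there are none. For $j=1$ there is at most one, and both it and $\phi$ belong to
$\cH^1\hookrightarrow L^4$. For $j\ge2$ the function $\phi$ is bounded. Then either at most one
factor remains, or $m=3$ and two factors from $\cH^1$ remain.

(2) The first bound follows from (1) with $\phi=\partial^{\beta_1}V$ and $j-|\beta_1|$ in place
of $j$. For the second one we exchange one factor at a time. We apply (1) with
$\phi=\partial^{\beta_i}(V-\tilde V)$, respectively with $\phi=v-\tilde v$, using
$|c(v)-c(\tilde v)|\le C|v-\tilde v|$.
\end{proof}

The differential equation in \eqref{NL} dictates the values $S_p$ of $\partial_t^pu(t_0)$ for
$p\le m$. Namely, $S_0=u_0$, and one finds $S_{p+1}$ by differentiating the equation $p$ times
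in $t$, inserting $S_i$ for $\partial_t^iu(t_0)$ if $i\le p$, and solving for the highest
derivative. By Leibniz' rule one may equally well differentiate the equivalent equation
\[
 \dot u=F(u):=\chi(u)^{-1}\big(f-Mu-\sigma(u)u\big).
\]
As in \cite{SS}, the data are \emph{compatible of order} $m$ if $u_0$ has values in some $K$ and
\begin{equation}\label{Comp}
 B_{\partial G}S_p=0,\qquad B_\Sigma S_p=\partial_t^pg(t_0)\qquad\text{for }0\le p<m.
\end{equation}
Condition \eqref{Comp} means that $S_p-\partial_t^pw(t_0)\in\cD$. We take $t_0=0$ unless stated
otherwise.

\begin{lem}\label{LemJets}
Let $u_0$ have values in $K$ and $\|u_0\|_{\cH^m}+|f(0)|_{m-1}\le r$. Then there is a function
$\bar u\in\cG_m(\R)$ with $\partial_t^p\bar u(0)=S_p$ for $p\le m$ and
$\sup_t|\bar u(t)|_m\le C(r,K)$. For two such sets of data and $k\in\{m-1,m\}$ we have
\[
 \sum_{p=0}^k\|S_p-\tilde S_p\|_{\cH^{k-p}}\le
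 C(r,K)\big(\|u_0-\tilde u_0\|_{\cH^k}+|(f-\tilde f)(0)|_{k-1}\big).
\]
\end{lem}

\begin{proof}
Take $\zeta_i\in C_c^\infty(\R)$ equal to $s^i/i!$ near $0$, and let $\Lambda=(1-\Delta)^{1/2}$.
Suppose that $S_i\in\cH^{m-i}$ for $i\le p$. We extend these functions from $G_+$ and from $G_-$
to $\R^3$ and define on each of the two domains
\[
 v_p(t)=\sum\nolimits_{i\le p}\zeta_i(t\Lambda)\Lambda^{-i}S_i.
\]
By Plancherel's theorem, $v_p\in\cG_m(\R)$ and
$|v_p(t)|_m\lesssim\sum_{i\le p}\|S_i\|_{\cH^{m-i}}$. The time derivatives of $v_p$ at $0$ are
$S_0,\dots,S_p,0,0,\dots$, so that $S_{p+1}=\partial_t^pF(v_p)(0)$ if $p<m$. The derivatives of
$F(v)$ of order at most $k-1$ are expressions of weight $k-1$ in $V=(v,\nabla v,f)$ with
coefficients in $\ML^1$. The claims now follow from Lemma~\ref{LemProd}(2) at $t=0$ by induction
on $p$, with $\bar u=v_m$.
\end{proof}

\section{The linear problem in $L^2$}\label{SecL2}

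Let $A\in W^{1,\infty}(Q)$ satisfy $A=A^T\ge\eta$. We extend $A$ constantly to $t<0$ and $t>T$
and set $L=A\partial_t+M$. \emph{In this section and the next one, constants depend on $A$ and
$T$ only through $\eta$ and upper bounds for $\|A\|_{W^{1,\infty}}$ and $T$.} For
$v\in L^2_{\rm loc}$ the distribution $Lv=\partial_t(Av)-\dot Av+Mv$ is well defined, and
\begin{equation}\label{Comm1}
 \partial_jLv=L\partial_jv+(\partial_jA)\dot v\qquad\text{for }v\in H^1_{\rm loc},\ 0\le j\le3.
\end{equation}
Given $f\in L^2(Q)$, $w\in W_0$, and $u_0\in L^2$, we look for $u\in\cG_0$ with
\begin{equation}\label{Lin}
 Lu=f,\qquad u-w\in\cD,\qquad u(0)=u_0.
\end{equation}
The second condition is shorthand for $\int_0^t(u-w)\,ds\in\cD$ for all $t\in\clJ$. If $u-w$ and
$M(u-w)$ belong to $\cG_0$, it is equivalent to $u(t)-w(t)\in\cD$ for all $t$, because $\cD$ is
complete in the graph norm of $M$.

The function $w$ enters the duality argument through the boundary form
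\[
 b(w,\phi)=(Mw,\phi)+(w,M\phi).
\]
To bound this form we use Calder\'on's theorem \cite{Calderon}, see also \cite{CM}. Let $\Pi$ be
a Fourier multiplier on $\R^d$ whose symbol is homogeneous of degree $0$ and smooth away from the
origin. Then
\begin{equation}\label{Cald}
 \|[a,\Pi]\partial_j\phi\|_{L^2(\R^d)}\le C_\Pi\|\nabla a\|_{L^\infty}\|\phi\|_{L^2(\R^d)}
\end{equation}
for all $a\in W^{1,\infty}(\R^d)$ and test functions $\phi$.

We also need the covariance of the curl, see \cite[Section~3.9]{Monk}. For an orientation
preserving $C^2$-diffeomorphism $\psi$ with Jacobian matrix $\psi'$, let
\begin{gather*}
 \psi^*v=(\psi')^T(v\circ\psi),\qquad\psi^\#f=(\det\psi')(\psi')^{-1}(f\circ\psi),\\
 A^\psi=(\det\psi')(\psi')^{-1}(A\circ\psi)(\psi')^{-T}.
\end{gather*}
The first two maps are the pull-backs of $1$-forms and $2$-forms. They satisfy
\begin{equation}\label{Cov}
 M\psi^*=\psi^\#M,\qquad(A^\psi\partial_t+M)\psi^*=\psi^\#L,\qquad
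 \int\psi^*v\cdot\psi^\#f=\int v\cdot f.
\end{equation}

\begin{lem}\label{LemTrace}
Let $w\in L^2(\R,\cH^1)$ and $\phi,\dot\phi,M\phi\in L^2(\R\times\Omega)$. Then
\[
 \Big|\int_\R b(w,\phi)\,dt\Big|\lesssim\|w\|_{L^2(\R,\cH^1)}\,N,\qquad
 N:=\|\phi\|_{L^2(\R\times\Omega)}+\|L\phi\|_{L^2(\R\times\Omega)}.
\]
\end{lem}

\begin{proof}
I) We treat $G_+$ and $G_-$ separately. Let $\theta_i$ be lattice translates of one test function
such that $\sum\theta_i^2=1$ and the supports have diameter less than $\rho/2$. As
$[M,\theta_i]=M(\nabla\theta_i)$ is symmetric, we have
$b(w,\phi)=\sum_ib(\theta_iw,\theta_i\phi)$. A term vanishes unless $\supp\theta_i$ meets the
boundary. In that case we transport it to the half-space $\{x_3>0\}$ by a chart and \eqref{Cov}.
We extend the new coefficient as $\zeta A^\psi+(1-\zeta)I$, where the cutoff $\zeta$ equals $1$ on
the transported support. All bounds are uniform in $i$ and the supports have bounded overlap. By
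the Cauchy--Schwarz inequality it thus suffices to treat the half-space.

After translation, mollification and cutoff, $\phi$ is the restriction of a test function. Then
$b(w,\phi)=-\int_{x_3=0}w\cdot M_3\phi$, and we have to show
\begin{equation}\label{TraceGoal}
 \|M_3\phi|_{x_3=0}\|_{L^2(\R,H^{-1/2}(\R^2))}\lesssim N.
\end{equation}
We regard $\phi$ as a function of $x_3$ with values in $X=L^2(\R^3)$, where $\R^3$ carries the
variables $(t,x_1,x_2)$ with dual variables $(\tau,\xi)$. Let $\Pi$ be a multiplier as in
\eqref{Cald} with a real, even symbol which equals $1$ for $|\xi|\le\eta|\tau|/4$ and $0$ for
$|\xi|\ge\eta|\tau|/2$.

\smallskip
II) The function
\[
 \partial_3M_3\phi=L\phi+\dot A\phi-\partial_t(A\phi)-M_1\partial_1\phi-M_2\partial_2\phi
\]
has norm $\lesssim N$ in $L^2(\R_+,H^{-1}(\R^3))$. Because of the inequality
$\|y(0)\|_{H^{-1/2}}^2\le2\int_0^\infty\|\partial_3y\|_{H^{-1}}\|y\|_X\,dx_3$, the trace of
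$M_3\phi$ has norm $\lesssim N$ in $H^{-1/2}(\R^3)$. We have $|\tau|\lesssim|\xi|$ on the Fourier
support of $(1-\Pi)\phi$. This part of $\phi$ therefore satisfies \eqref{TraceGoal}.

\smallskip
III) Let $v=\Pi\phi$ and $y=M_3v$. The function $Lv=\Pi L\phi+[A,\Pi]\partial_t\phi$ has norm
$\lesssim N$ in $L^2(\R_+,X)$ by \eqref{Cald}. Let $\Xi$ be the multiplier whose symbol is
$(\xi_1M_1+\xi_2M_2)/\tau$ for $|\xi|\le\eta|\tau|/2$ and $0$ elsewhere. It is self-adjoint with
norm at most $\eta/2$. The operators $\cS(x_3)=A(\cdot,x_3)+\Xi$ on $X$ are thus self-adjoint,
uniformly bounded, Lipschitz in $x_3$, and $\cS\ge\eta/2$. In view of the Fourier support of $v$,
\[
 \cS\dot v+\partial_3y=Lv.
\]
We multiply by $\cS^{-1}y$, as one does in one space dimension. The symmetry of $M_3$ gives
$(\dot v,y)_X=0$, and so
\[
 \big|\partial_3(\cS^{-1}y,y)_X\big|\lesssim\|Lv\|_X\|y\|_X+\|y\|_X^2
 \qquad\text{for a.e. }x_3>0.
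\]
Integration yields $\|y(0)\|_X\lesssim N$, which completes the proof of \eqref{TraceGoal}.
\end{proof}

\begin{prop}\label{PropL2}
For $f\in L^2(Q)$, $w\in W_0$, and $u_0\in L^2$, problem \eqref{Lin} has a unique solution
$u\in\cG_0$. It satisfies
\begin{equation}\label{L2Est}
 \|u(t)\|\lesssim\|u_0\|+\|w\|_{W_0(0,t)}+\|f\|_{L^2(Q_t)},\qquad t\in\clJ.
\end{equation}
\end{prop}

\begin{proof}
I) Let $s\in\R$, $\phi_0\in\cD$, and $h\in H^1_{\rm loc}(\R,L^2)$. We first solve $L\phi=h$,
$\phi(s)=\phi_0$ in the class
\begin{equation}\label{Strong}
 W^{1,\infty}_{\rm loc}(\R,L^2)\cap L^\infty_{\rm loc}(\R,\cD).
\end{equation}
The operators $M^{(n)}=M(1-n^{-2}M^2)^{-1}$, formed with $M$ on $\cD$, are bounded and
skew-adjoint, and $M^{(n)}v\to Mv$ for $v\in\cD$. The solution of the ordinary differential
equation $A\dot\phi_n+M^{(n)}\phi_n=h$ with $\phi_n(s)=\phi_0$ fulfills
\[
 \tfrac{d}{dt}(A\phi_n,\phi_n)=(\dot A\phi_n,\phi_n)+2(h,\phi_n).
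\]
Its derivative solves the same equation with right-hand side $\dot h-\dot A\dot\phi_n$, and
$\dot\phi_n(s)$ is bounded. By Gronwall's lemma a subsequence has a weak$^*$ limit $\phi$ in
$W^{1,\infty}_{\rm loc}(\R,L^2)$. For a.e.\ $t$ we obtain $(A\dot\phi-h,v)=(\phi,Mv)$ for all
$v\in\cD$. Skew-adjointness now implies $\phi(t)\in\cD$ and $L\phi=h$. If $h=0$, we also get
$\|\phi(t)\|\lesssim\|\phi_0\|$ for $|t-s|\le T+1$.

\smallskip
II) Let $u$ solve \eqref{Lin} and put $y(t)=\int_0^t(u-w)\,ds\in\cD$. Integrating the equation, we
find
\begin{equation}\label{Integrated}
 Au+My=e,\qquad e(t):=A(0)u_0+\int_0^t(f+\dot Au-Mw)\,ds.
\end{equation}
Hence $(Au,\phi)=(e,\phi)+(y,M\phi)$ for $\phi\in C^1(\clJ,\cD)$. The right-hand side can be
differentiated, which leads to
\[
 (Au,\phi)\big|_0^t=\int_0^t\big((f+\dot Au,\phi)+(u,L\phi)-b(w,\phi)\big)\,ds.
\]
Mollification in time extends this formula to the class \eqref{Strong}. We insert the function
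from step~I) with $L\phi=0$ and $\phi(t)=\phi_0$. Let $\zeta\in C_c^\infty(-1,T+1)$ equal $1$ on
$J$. Lemma~\ref{LemTrace}, applied to $1_{(0,t)}w$ and $\zeta\phi$, gives
\[
 |(A(t)u(t),\phi_0)|\lesssim
 \big(\|u_0\|+\|f\|_{L^2(Q_t)}+\|u\|_{L^2(Q_t)}+\|w\|_{W_0(0,t)}\big)\|\phi_0\|.
\]
Since $\cD$ is dense in $L^2$, Gronwall's lemma yields \eqref{L2Est} and thus uniqueness.

\smallskip
III) If $u_0\in\cD$, $f\in C_c^\infty(J,L^2)$, and $w\in C_c^\infty(J,\cH^1)$, then step~I) with
$h=f-Lw$ provides the solution $u=w+\phi$. Such data are dense, and we pass to the limit by means
of \eqref{L2Est}. The condition $y(t)\in\cD$ persists due to \eqref{Integrated}.
\end{proof}

\section{A priori estimates of higher order}\label{SecApriori}

We call a vector field $z\in C_b^{m+1}(\R^3,\R^3)$ \emph{tangential} if $z\cdot\nu=0$ on
$\Sigma\cup\partial G$. Its flow $\psi_s$ then leaves $G$ and $G_\pm$ invariant. By \eqref{Cov} on
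$G$, the map $\psi_s^*$ preserves $H(\curl,G)$. It also preserves compact supports, and hence
$\cD$. The derivatives of $\psi_s^*$, $\psi_s^\#$, and $A^{\psi_s}$ at $s=0$ are the Lie derivatives
\begin{gather*}
 \cL_z=z\cdot\nabla+(z')^T,\qquad\cL_z^\#=z\cdot\nabla+\div z-z',\\
 A_z=(z\cdot\nabla)A+(\div z)A-z'A-A(z')^T.
\end{gather*}
The group $\psi_s^*$ is strongly continuous on $L^2$ and $\cH^1$, and
$\psi_s^*v-v=\int_0^s\psi_r^*\cL_zv\,dr$. Therefore $(\psi_s^*v-v)/s\to\cL_zv$ in $\cH^j$ if
$v\in\cH^{j+1}$ and $j\in\{0,1\}$, and similarly for $\psi_s^\#$. With \eqref{Cov} we infer
\begin{equation}\label{LieComm}
 \cL_z(\cH^2\cap\cD)\subseteq\cD,\qquad
 L\cL_zv=\cL_z^\#Lv-A_z\dot v\quad\text{for }v\in\cG_2.
\end{equation}
Moreover, $\cL_z$ maps $\cG_k$ into $\cG_{k-1}$ and $W_k$ into $W_{k-1}$ for $1\le k\le m$. For
$|\beta|\le m-1$ we have
\begin{equation}\label{LieLeib}
 \partial^\beta\cL_z=(z\cdot\nabla)\partial^\beta+\sum\nolimits_{|\gamma|\le|\beta|}c_\gamma\partial^\gamma
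 \qquad\text{with matrices }c_\gamma\in C_b^1(\R^3).
\end{equation}

The next two lemmas assert regularity as well as bounds. They will be used both here and in
Section~\ref{SecReg}.

\begin{lem}\label{LemTang}
Let $u\in C^1(\clJ,L^2)$ solve \eqref{Lin} with $f\in H^1(Q)$, $w\in W_1$, and $u_0\in\cH^1$. Let
$z$ be tangential. Then $\cL_zu$ belongs to $\cG_0$ and solves \eqref{Lin} with the data
\begin{equation}\label{TangData}
 (\cL_z^\#f-A_z\dot u,\ \cL_zw,\ \cL_zu_0).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Cov}, the quotient $(\psi_s^*u-u)/s$ solves \eqref{Lin} with the data
\[
 \Big(\frac{\psi_s^\#f-f}{s}-\frac{A^{\psi_s}-A}{s}\,\psi_s^*\dot u,\ \
 \frac{\psi_s^*w-w}{s},\ \ \frac{\psi_s^*u_0-u_0}{s}\Big).
\]
The matrices $(A^{\psi_s}-A)/s$ are uniformly bounded and tend to $A_z$ in $L^2_{\rm loc}$ as
$s\to0$. So these data converge to \eqref{TangData} in $L^2(Q)\times W_0\times L^2$. By
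Proposition~\ref{PropL2} the quotients converge in $\cG_0$ to the corresponding solution. Their
distributional limit is $\cL_zu$.
\end{proof}

The fields $z_j=e_j-\nu_j\nu$ are tangential for $j\in\{1,2,3\}$. We set $Z_j=z_j\cdot\nabla$ and
$\cL_j=\cL_{z_j}$, as well as $Z_0=\cL_0=\partial_t$.

\begin{lem}\label{LemNormal}
Let $v\in C^1(\clJ,L^2)$ satisfy $v(0)\in\cH^1$, $Lv\in H^1(Q)$, and $(z\cdot\nabla)v\in\cG_0$ for
all tangential fields $z$. Then $v\in\cG_1$ and
\[
 \|\nabla v(t)\|\lesssim\|\nabla v(0)\|+\sup_{s\le t}\sum_{j=0}^3\|Z_jv(s)\|+\|Lv\|_{H^1(Q_t)}.
\]
\end{lem}

\begin{proof}
I) Fields $z\in C_c^\infty(\Omega)$ are tangential, so that $v\in C(\clJ,H^1_{\rm loc}(\Omega))$.
Let $a\in\R^6$ and $|\xi|=1$. We split both halves of $a$ into their parts parallel and orthogonal
to $\xi$. Then $|a_\perp|=|M(\xi)a|$ and
\[
 \eta|a|^2\le Aa\cdot a_\parallel+Aa\cdot a_\perp\lesssim|a|\big(|\xi\cdot Aa|+|M(\xi)a|\big).
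\]
By homogeneity, $|\xi||a|\lesssim|\xi\cdot Aa|+|M(\xi)a|$ for all $\xi\in\R^3$. We take $\xi=\nu$
and $a=(\nu\cdot\nabla)v$, and we put $q=\sum_{j=1}^3e_j\cdot A\partial_jv$. Since
$\partial_jv=Z_jv+\nu_ja$, the differences $Mv-M(\nu)a$ and $q-\nu\cdot Aa$ involve only the
$Z_jv$. This proves the pointwise inequality
\begin{equation}\label{Pointwise}
 |\nabla v|\lesssim|Z_1v|+|Z_2v|+|Z_3v|+|Mv|+|q|.
\end{equation}

II) Let $h=Lv$. From $\div M=0$ we get $\div(A\dot v)=\div h$, and thus
\[
 Mv=h(0)+\int_0^t\dot h\,ds-A\dot v,\qquad
 \dot q=\div h+\sum_{j=1}^3e_j\cdot\big(\dot A\partial_jv-(\partial_jA)\dot v\big).
\]
We integrate the second identity in time and insert both into \eqref{Pointwise}, noting that
$|h(0)|+|q(0)|\lesssim|\dot v(0)|+|\nabla v(0)|$. Let $\|\cdot\|_O$ be the $L^2$-norm on a
measurable set $O\Subset\Omega$. Gronwall's lemma yields
\[
 \|\nabla v(t)\|_O\lesssim\|\nabla v(0)\|_O+\sup_{s\le t}\sum_{j=0}^3\|Z_jv(s)\|_O
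 +\int_0^t\|\nabla_{t,x}h\|_O\,ds
\]
with a constant independent of $O$. By monotone convergence this holds for all measurable
$O\subseteq\Omega$. The choice $O=\Omega$ gives the asserted estimate. Finally, let compact sets
$O_n$ exhaust $\Omega$. For $O=\Omega\setminus O_n$ the right-hand side tends to $0$ uniformly in
$t$, as the sets $Z_jv(\clJ)$ are compact in $L^2$. Hence $\nabla v$ is the uniform limit of the
functions $1_{O_n}\nabla v\in\cG_0$.
\end{proof}

We arrive at the central estimate. The coefficient $A$ is still merely Lipschitz.

\begin{theorem}\label{ThmApriori}
Let $0\le k\le m$, $u\in\cG_k$, $w\in W_k$, and $u-w\in\cD$. Assume that
$L\partial^\alpha u\in L^2(Q)$ for $|\alpha|\le k$. Then for $t\in\clJ$ we have
\[
 |u(t)|_k\lesssim N_k(u,w):=|u(0)|_k+\|w\|_{W_k(0,t)}+\|u\|_{H^k(Q_t)}
 +\sum_{|\alpha|\le k}\|L\partial^\alpha u\|_{L^2(Q_t)}.
\]
\end{theorem}

\begin{proof}
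The case $k=0$ is contained in \eqref{L2Est}. Let $k\ge1$, let the claim hold for $k-1$, and let
$|\beta|\le k-1$. Formula \eqref{Comm1} shows that
\begin{equation}\label{H1Bound}
 \|L\partial^\beta u\|_{H^1(Q_t)}\lesssim N_k(u,w).
\end{equation}
We have $\cL_ju-\cL_jw\in\cD$ for $0\le j\le3$. For $j=0$ this holds since $u(t)-w(t)\in\cD$ for
all $t$, and otherwise it follows from Lemma~\ref{LemTang}. The leading coefficients in
\eqref{LieLeib} are scalar and thus commute with $A$ and the $M_i$. For $j\ge1$, the function
$L\partial^\beta\cL_ju$ therefore differs from $\sum_i(z_j)_iL\partial_i\partial^\beta u$ by
derivatives of $u$ of order at most $k$ with bounded coefficients. Consequently
$N_{k-1}(\cL_ju,\cL_jw)\lesssim N_k(u,w)$, which is clear for $j=0$. As $N_k$ increases with $t$,
the induction hypothesis gives
\[
 \sup_{s\le t}\Big(|u(s)|_{k-1}+\sum_{j=0}^3|\cL_ju(s)|_{k-1}\Big)\lesssim N_k(u,w).
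\]
By \eqref{LieLeib} the left-hand side controls $\|Z_j\partial^\beta u(s)\|$ for $0\le j\le3$.
Lemma~\ref{LemNormal} for $v=\partial^\beta u$ and \eqref{H1Bound} now bound
$\|\nabla\partial^\beta u(t)\|$ as required.
\end{proof}

\section{Regularity for the linear problem}\label{SecReg}

We now assume in addition that $\partial^\gamma A\in L^\infty(J,L^2_{\rm loc}(\Omega))$ and
\begin{equation}\label{Adm}
 \|\partial^\gamma A(t)\,\phi\|\le C_A\|\phi\|_{\cH^{|\gamma|-1}}
 \qquad\text{for }1\le|\gamma|\le m,\ \phi\in\cH^{|\gamma|-1},\text{ and a.e. }t.
\end{equation}
In this section constants may depend on $C_A$. For $1\le k\le m$ and $v\in\cG_{k-1}$ we obtain
\begin{equation}\label{AdmProd}
 \|\partial^\gamma A(t)\,\partial^\delta v(t)\|\lesssim|v(t)|_{k-1}
 \qquad\text{if }\gamma\ne0\text{ and }|\gamma|+|\delta|\le k.
\end{equation}
Hence $(\partial_jA)v\in H^{k-1}(Q)$, and $[\partial^\beta,A]v\in H^1(Q)\subseteq\cG_0$ for
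$|\beta|\le k-1$. In particular, $Av\in\cG_{k-1}$. For $u\in\cG_k$ and $|\alpha|\le k$,
Leibniz' rule and \eqref{Comm1} give
\begin{equation}\label{Leib}
 L\partial^\alpha u=\partial^\alpha Lu
 -\sum_{0<\gamma\le\alpha}\binom\alpha\gamma\partial^\gamma A\,\partial^{\alpha-\gamma}\dot u.
\end{equation}
The sum has norm $\lesssim|u(t)|_k$ by \eqref{AdmProd}. Theorem~\ref{ThmApriori} and Gronwall's
lemma thus imply
\begin{equation}\label{LinEst}
 |u(t)|_k\lesssim|u(0)|_k+\|w\|_{W_k(0,t)}+\|f\|_{H^k(Q_t)}
\end{equation}
for solutions $u\in\cG_k$ of \eqref{Lin} and $0\le k\le m$.

We write $v=O(t^k)$ if $\partial_t^pv(0)=0$ for $0\le p<k$, which is no condition for $k=0$. The
derivatives of $A$ of order less than $m$ are continuous in $t$ with values in $L^2_{\rm loc}$. We
may therefore evaluate Leibniz' rule at $t=0$ in the products below.

\begin{theorem}\label{ThmReg}
Assume \eqref{Adm}. Let $0\le k\le m$, $f\in H^k(Q)$, and $w\in W_k$. Let $\bar u\in\cG_k$ be an
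\emph{approximate solution of order} $k$, meaning that
\[
 L\bar u-f=O(t^k)\qquad\text{and}\qquad\partial_t^p(\bar u-w)(0)\in\cD\quad\text{for }0\le p<k.
\]
Then the solution $u$ of \eqref{Lin} with $u_0=\bar u(0)$ belongs to $\cG_k$, and
$u-\bar u=O(t^{k+1})$.
\end{theorem}

\begin{proof}
Proposition~\ref{PropL2} settles the case $k=0$. Let $k\ge1$ and let the theorem hold for $k-1$.

\smallskip
I) \emph{Time derivative.} The set $\mathcal A=\{v\in\cG_{k-1}:v-\partial_t\bar u=O(t^k)\}$ is
closed and nonempty. For $v\in\mathcal A$ let $\Phi v$ solve \eqref{Lin} with the data
$(\dot f-\dot Av,\dot w,\partial_t\bar u(0))$, whose first two entries lie in $H^{k-1}(Q)$ and
$W_{k-1}$. Since
\[
 L\partial_t\bar u-(\dot f-\dot Av)=\partial_t(L\bar u-f)+\dot A(v-\partial_t\bar u)=O(t^{k-1}),
\]
the function $\partial_t\bar u$ is an approximate solution of order $k-1$ for this problem. So
$\Phi v\in\mathcal A$ by the induction hypothesis. From \eqref{LinEst} and \eqref{AdmProd} we
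deduce
\[
 |(\Phi v-\Phi\tilde v)(t)|_{k-1}^2\lesssim\int_0^t|(v-\tilde v)(s)|_{k-1}^2\,ds.
\]
A power of $\Phi$ is thus a strict contraction, and $\Phi$ has a fixed point $v\in\mathcal A$. Put
$u=\bar u(0)+\int_0^tv\,ds$. Then $\partial_t(Lu-f)=Lv+\dot Av-\dot f=0$ and
$(Lu-f)(0)=(L\bar u-f)(0)=0$. Furthermore,
\[
 u(t)-w(t)=(\bar u-w)(0)+\int_0^t(v-\dot w)\,ds\in\cD.
\]
Hence $u$ is the solution of \eqref{Lin}. It satisfies $u,\dot u\in\cG_{k-1}$ and
$u-\bar u=O(t^{k+1})$.

\smallskip
II) \emph{Tangential derivatives.} Let $z$ be tangential. We claim that $\cL_zu\in\cG_{k-1}$. By
Lemma~\ref{LemTang}, the function $\cL_zu$ lies in $\cG_0$ and solves \eqref{Lin} with the data
\eqref{TangData}. So let $k\ge2$. The first two entries of \eqref{TangData} belong to $H^{k-1}(Q)$
and $W_{k-1}$ because $\dot u\in\cG_{k-1}$. Formula \eqref{LieComm} gives
\[
 L\cL_z\bar u-(\cL_z^\#f-A_z\dot u)=\cL_z^\#(L\bar u-f)+A_z\partial_t(u-\bar u)=O(t^{k-1})
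\]
and $\cL_z\partial_t^p(\bar u-w)(0)\in\cD$ for $p<k-1$. Thus $\cL_z\bar u$ is an approximate
solution of order $k-1$, and the induction hypothesis proves the claim.

\smallskip
III) \emph{Normal derivative.} Let $v=\partial^\beta u$ with $|\beta|=k-1$. Step~I) shows that
$v\in C^1(\clJ,L^2)$, that $v(0)=\partial^\beta\bar u(0)\in\cH^1$, and that
$Lv=\partial^\beta f-[\partial^\beta,A]\dot u\in H^1(Q)$. By step~II) and \eqref{LieLeib}, we have
$(z\cdot\nabla)v\in\cG_0$ for all tangential $z$. Lemma~\ref{LemNormal} yields $v\in\cG_1$, and so
$u\in\cG_k$.
\end{proof}

\section{Local existence and uniqueness}\label{SecLocal}

A \emph{solution} of \eqref{NL} on an interval $I$ is a function
$u\in\bigcap_{j=0}^mC^j(I,\cH^{m-j})$ which satisfies \eqref{NL} and for which the closure of the
range of $u_\pm(t)$ lies in $\cU_\pm$ for each $t$. On a compact interval it has values in a single
$K$, since $u\in C(I,L^\infty)$. The data always belong to $H^m$, $E_m$, and $\cH^m$, respectively,
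and $w$ is given by \eqref{Lift}. We set
\[
 \|(f,g,u_0)\|_T=\max\{\|f\|_{H^m(Q_T)},\|g\|_{E_m(0,T)},\|u_0\|_{\cH^m}\}.
\]

For a function $v$ we write $L_v=\chi(v)\partial_t+M$ and $V=(v,\dot v,\nabla v)$, and likewise $U$
for $u$. Let $1\le k\le m$. By the chain rule, the derivatives of $\sigma(v)v$ of order at most $k$
are expressions of weight $k-1$ in $V$. For $1\le|\gamma|\le m$, the derivative
$\partial^\gamma\chi(v)$ is the sum of a term $c(v)$ and an expression of weight $|\gamma|-1$. If $v$
has values in $K$ and $|v(t)|_m\le R$ for a.e.\ $t$, then $A=\chi(v)$ thus satisfies \eqref{Adm} with
$C_A=C(R,K)$, by Lemma~\ref{LemProd}(1). For a solution $u$, formula \eqref{Leib} becomes
\begin{equation}\label{Diffd}
 L_u\partial^\alpha u=\partial^\alpha f+P_\alpha(u,U),\qquad|\alpha|\le k,
\end{equation}
where $P_\alpha$ has weight $k-1$ and coefficients in $\ML^{m-k}$.

\begin{lem}\label{LemLip}
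Let $u$ and $\tilde u$ be solutions on $[0,T]$ with values in $K$ and $\cG_m$-norms at most $R$,
where $T\le T^*$. Then
\[
 \|u-\tilde u\|_{\cG_{m-1}}\le C\big(\|u_0-\tilde u_0\|_{\cH^{m-1}}+|(f-\tilde f)(0)|_{m-2}
 +\|f-\tilde f\|_{H^{m-1}(Q)}+\|g-\tilde g\|_{E_{m-1}}\big)
\]
with $C=C(R,K,T^*)$. In particular, solutions are unique.
\end{lem}

\begin{proof}
Let $d=u-\tilde u$ and $|\alpha|\le m-1$. From \eqref{Diffd} with $k=m-1$ we get
\[
 L_u\partial^\alpha d=\partial^\alpha(f-\tilde f)+\big(P_\alpha(u,U)-P_\alpha(\tilde u,\tilde U)\big)
 +(\chi(\tilde u)-\chi(u))\partial_t\partial^\alpha\tilde u.
\]
The last two terms have norm at most $C|d(t)|_{m-1}$, by Lemma~\ref{LemProd}(2) and
$\cH^{m-1}\hookrightarrow L^\infty$. Theorem~\ref{ThmApriori} and Gronwall's lemma give the estimate
with $|d(0)|_{m-1}$ in place of the first two terms. The equation and Lemma~\ref{LemProd} bound
$|f(0)|_{m-1}$ and $|\tilde f(0)|_{m-1}$ by $C(R,K)$. We can thus estimate $|d(0)|_{m-1}$ by
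Lemma~\ref{LemJets}.
\end{proof}

\begin{theorem}\label{ThmLocal}
Let the data be compatible of order $m$, let $\|(f,g,u_0)\|_1\le r$, and let $u_0$ have values in
$K$. Then there are $\tau=\tau(r,K)\in(0,1]$ and $R=R(r,K)$ such that \eqref{NL} has a solution on
$[0,\tau]$ with $\cG_m$-norm at most $R$.
\end{theorem}

\begin{proof}
I) Take $\bar u$ from Lemma~\ref{LemJets}. For $R\ge\sup_t|\bar u(t)|_m$ and $\tau\le1$ the set
\[
 \mathcal B=\{v\in H^m(Q_\tau):|v(t)|_m\le R\text{ for a.e. }t,\ \ v-\bar u=O(t^m)\}
\]
contains $\bar u$. It is closed, bounded, and convex in $H^m(Q_\tau)$, hence weakly compact. It is
therefore complete in the metric of $L^2(Q_\tau)$.

Let $v\in\mathcal B$. The difference $V(t)-V(0)$ has norm $\lesssim Rt$ in $\cH^1$ and $\lesssim R$
in $\cH^2$. By \eqref{Agmon} its supremum norm is $\lesssim R\sqrt\tau$. We fix compact neighborhoods
$K'_\pm\subseteq\cU_\pm$ of $K_\pm$ and require $R\sqrt\tau$ to be small in terms of $K$. Then $v$ has
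values in $K'$ and $\|\chi(v)\|_{W^{1,\infty}}\le C(r,K)$. The constant in Theorem~\ref{ThmApriori}
for $L_v$ is thus independent of $R$.

\smallskip
II) Let $u=\Phi v$ be the solution of
\[
 L_vu=f-\sigma(v)v\in H^m(Q_\tau),\qquad u-w\in\cD,\qquad u(0)=u_0.
\]
We have $\partial_t^pv(0)=S_p$ for $p<m$. By the definition of the $S_p$ and \eqref{Comp}, $\bar u$
is an approximate solution of order $m$ for this problem. Theorem~\ref{ThmReg} gives $u\in\cG_m$ and
$u-\bar u=O(t^{m+1})$, so that $|u(0)|_m=|\bar u(0)|_m\le C(r,K)$. From Theorem~\ref{ThmApriori},
\eqref{Leib}, and Lemma~\ref{LemProd} we now infer
\[
 1+|u(t)|_m^2\le C_0+C_R\int_0^t(1+|u(s)|_m^2)\,ds,
\]
where $C_0=C_0(r,K)$ and $C_R=C(R,r,K)$. We fix $R$ with $R^2\ge2C_0$ and then take
$\tau\le C_R^{-1}\log2$. Gronwall's lemma shows that $\Phi$ maps $\mathcal B$ into itself.

\smallskip
III) For $v,\tilde v\in\mathcal B$ the difference $d=\Phi v-\Phi\tilde v$ has zero initial and
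boundary data, and
\[
 L_vd=(\chi(\tilde v)-\chi(v))\partial_t\Phi\tilde v+\sigma(\tilde v)\tilde v-\sigma(v)v.
\]
Estimate \eqref{L2Est} yields $\|d\|_{L^2(Q_\tau)}\le C(R,r,K)\sqrt\tau\,\|v-\tilde v\|_{L^2(Q_\tau)}$.
For small $\tau$ the map $\Phi$ therefore has a fixed point. It belongs to $\cG_m$ by step~II) and
solves \eqref{NL}.
\end{proof}

\begin{rem}\label{RemReverse}
Let $\Theta(\bE,\bH)=(\bE,-\bH)$, so that $M\Theta=-\Theta M$. The substitution
$u\mapsto\Theta u(-t)$ turns \eqref{NL} into a problem of the same type. Its material laws are
$\Theta\chi(\Theta y)\Theta$ and $-\Theta\sigma(\Theta y)\Theta$, and its data are
$(-\Theta f(-t),\Theta g(-t),\Theta u_0)$. As $S_p$ becomes $(-1)^p\Theta S_p$, compatibility is
preserved. All results thus hold backward in time, too.
\end{rem}

At each time $s$ of its existence interval a solution yields compatible data, and its time
derivatives up to order $m$ are the corresponding $S_p$. Solutions on adjacent intervals with the
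same value at the common endpoint can hence be concatenated. If $f$ and $g$ are given for all times,
Lemma~\ref{LemLip} and Theorem~\ref{ThmLocal} thus provide a unique \emph{maximal solution} on an
open interval $(T_-(m),T_+(m))$ containing $t_0$.

\section{Local wellposedness}\label{SecMain}

The main theorem requires two more applications of Theorem~\ref{ThmApriori}. The first one controls
a solution by its Lipschitz norm.

\begin{prop}\label{PropTame}
Let $T\le T^*$ and $\|(f,g,u_0)\|_{T^*+1}\le r$. Let $u$ be a solution on $[0,T]$ with values in $K$
and $\|\nabla u\|_{L^\infty(Q)}\le\omega$. Then $\|u\|_{\cG_m}\le C(r,K,\omega,T^*)$.
\end{prop}

\begin{proof}
Since $f$ is bounded, the equation bounds $\dot u$ in $L^\infty$. So $\|U\|_{L^\infty}$ and
$\|\chi(u)\|_{W^{1,\infty}}$ are at most $C=C(r,K,\omega,T^*)$. Take $\tau=\tau(r,K)$ from
Theorem~\ref{ThmLocal}. For $\tau\le t\le T$ and $|\alpha|\le m$, inequality \eqref{Moser} gives
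$\|P_\alpha(u,U)\|_{L^2(Q_t)}\le C\|u\|_{H^m(Q_t)}$. Theorem~\ref{ThmApriori} and \eqref{Diffd} then
lead to
\[
 |u(t)|_m^2\le C+C\int_0^t|u(s)|_m^2\,ds.
\]
For $t\le\tau$ this inequality holds by Theorem~\ref{ThmLocal} and uniqueness. Gronwall's lemma
finishes the proof.
\end{proof}

The proof of Lemma~\ref{LemLip} fails at order $m$ because of the term
$\partial_t\partial^\alpha\tilde u$. Only a time derivative is missing. We gain it by averaging in
time, which respects the boundary and interface conditions.

\begin{lem}\label{LemConv}
Let $u$ be a solution on $[0,T_1]$ and $0<T<T_1$. Let $u_n$ be solutions on $[0,T]$ which have
values in a common $K$ and are bounded in $\cG_m(0,T)$. If their data converge to those of $u$ with
respect to $\|\cdot\|_T$, then $u_n\to u$ in $\cG_m(0,T)$.
\end{lem}

\begin{proof}
I) Let $A=\chi(u)$, $L=L_u$, and $v^h(t)=\frac1h\int_t^{t+h}v\,ds$ for $0<h<T_1-T$. As $h\to0$, we
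have $u^h\to u$ in $\cG_m(0,T)$ and $w^h\to w$ in $W_m(0,T)$. Moreover,
$\partial_tu^h\in\cG_m(0,T)$ and $u^h-w^h\in\cD$. Let $v=\partial^\alpha u\in\cG_0$ with
$|\alpha|\le m$. Then $Lv\in L^2$ by \eqref{Diffd}. Averaging $Lv=\partial_t(Av)-\dot Av+Mv$, we
compute
\[
 Lv^h(t)-(Lv)^h(t)=\frac1h\int_t^{t+h}\dot A(s)\big(v(s)-v(t+h)\big)\,ds.
\]
Hence $L\partial^\alpha u^h\to L\partial^\alpha u$ in $L^2(Q)$.

\smallskip
II) By \eqref{Diffd} with $k=m$, we can write
\begin{align*}
 L_{u_n}\partial^\alpha(u_n-u^h)
 &=\big(P_\alpha(u_n,U_n)-P_\alpha(u_n,U)\big)+L\partial^\alpha(u-u^h)\\
 &\quad+\partial^\alpha(f_n-f)+\big(P_\alpha(u_n,U)-P_\alpha(u,U)\big)
 +(\chi(u)-\chi(u_n))\partial_t\partial^\alpha u^h.
\end{align*}
The first term has norm at most $C|(u_n-u)(t)|_m$ by Lemma~\ref{LemProd}(2). Lemma~\ref{LemLip}
shows that $u_n\to u$ uniformly. For fixed $h$ the second line thus tends to $0$ in $L^2(Q)$ as
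$n\to\infty$, by dominated convergence. In addition, $w_n\to w$ in $W_m$, and
$|(u_n-u)(0)|_m\to0$ by Lemma~\ref{LemJets}. We apply Theorem~\ref{ThmApriori} to $L_{u_n}$,
$u_n-u^h$, and $w_n-w^h$. Together with step~I) it yields
\[
 |(u_n-u)(t)|_m\le C\|u_n-u\|_{H^m(Q_t)}+\epsilon(h)+\epsilon_n(h),\qquad t\in[0,T].
\]
Here $C$ is independent of $n$ and $h$, $\epsilon(h)\to0$ as $h\to0$, and $\epsilon_n(h)\to0$ as
$n\to\infty$ for each $h$. We use Gronwall's lemma, let $n\to\infty$, and then let $h\to0$.
\end{proof}

For $T'>t_0$ let $\mathcal M(t_0,T')$ be the set of data in
$H^m((t_0,T')\times\Omega)\times E_m(t_0,T')\times\cH^m$ which are compatible of order $m$. It carries
the metric given by the maximum of the three norms. We extend such data to all times by a bounded
linear operator acting in $t$, given by higher order reflection and a cutoff. By uniqueness, the
extension does not affect the solution on $[t_0,T')$.

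\begin{theorem}[Schnaubelt and Spitz]\label{ThmMain}
Let $m\ge3$, $t_0\in\R$, and $\chi,\sigma\in\ML^m$ with $\chi=\chi^T\ge\eta>0$. Let $u_0\in\cH^m$, and
let $f\in H^m(I\times\Omega)$ and $g\in E_m(I)$ for all bounded open intervals $I$. Assume that these
data are compatible of order $m$. Then the times $T_\pm=T_\pm(k)$ are the same for all
$k\in\{3,\dots,m\}$, and the following statements hold.
\begin{enumerate}
\item Problem \eqref{NL} has a unique maximal solution
$u\in\bigcap_{j=0}^mC^j((T_-,T_+),\cH^{m-j})$.
\item If $T_+<\infty$, then one of the following occurs.
 \begin{enumerate}
 \item As $t\nearrow T_+$, one of the restrictions $u_\pm$ leaves each compact subset of $\cU_\pm$.
 \item $\limsup_{t\nearrow T_+}\|\nabla u(t)\|_{L^\infty(\Omega)}=\infty$.
 \end{enumerate}
\item Let $t_0<T<T'<T_+$. There is a ball in $\mathcal M(t_0,T')$ with center $(f,g,u_0)$ and radius
$\delta>0$ on which the maximal existence time exceeds $T$. The map from this ball to $\cG_m(t_0,T)$
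which assigns the solution to the data is continuous. The solutions $u_i$ for data
$(f_i,g_i,u_{0,i})$ in the ball satisfy
\begin{align*}
 \|u_1-u_2\|_{\cG_{m-1}(t_0,T)}\le C\big(&\|u_{0,1}-u_{0,2}\|_{\cH^{m-1}}+|(f_1-f_2)(t_0)|_{m-2}\\
 &+\|f_1-f_2\|_{H^{m-1}((t_0,T)\times\Omega)}+\|g_1-g_2\|_{E_{m-1}(t_0,T)}\big).
\end{align*}
Here $\delta$ and $C$ depend only on $\chi,\sigma,m$, and a number $r\ge1$ with the following
properties: it bounds $\|u\|_{\cG_m(t_0,T)}$ and the norm of $(f,g,u_0)$ on $(t_0,T')$, we have
$1/r\le T'-t_0\le r$, and $\dist(u_\pm(t,x),\partial\cU_\pm)\ge1/r$ on $[t_0,T]\times G_\pm$.
\end{enumerate}
Statements (2) and (3) also hold for $T_-$, with the obvious changes.
\end{theorem}

\begin{proof}
We may assume $t_0=0$ and, by Remark~\ref{RemReverse}, consider only positive times. Assertion~(1)
was shown at the end of Section~\ref{SecLocal}.

\smallskip
I) Suppose that $T_+(m)<\infty$ and that neither (a) nor (b) occurs. Then $u$ has values in some $K$
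and a bounded gradient on $[0,T_+(m))$. Proposition~\ref{PropTame} bounds $\|u(s)\|_{\cH^m}$ on this
interval. Theorem~\ref{ThmLocal} thus continues $u$ from every initial time $s\in[0,T_+(m))$ by a
time step independent of $s$. This contradicts maximality and proves (2) for $T_+(m)$.

Let $3\le k\le m$. Uniqueness implies $T_+(m)\le T_+(k)$. If the inequality were strict, then $u$
would be a solution of class $\cG_3$ on the compact interval $[0,T_+(m)]$. This would exclude both
(a) and (b). Hence $T_+(m)=T_+(k)$.

\smallskip
II) We turn to (3). Let $\kappa=1/(2r)$ and let $\omega=C(r)$ be an upper bound for
$1+\|u(t)\|_{W^{1,\infty}(\Omega)}$ on $[0,T]$. We set
\[
 K_\pm=\{y\in\cU_\pm:|y|\le\omega,\ \dist(y,\partial\cU_\pm)\ge\kappa\}.
\]
Take data in the ball of radius $\delta\le1$, with maximal solution $\tilde u$ and existence time
$\tilde T_+$. Let $t^*$ be the supremum of all $t<\min\{T,\tilde T_+\}$ such that
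\[
 \|\tilde u(s)-u(s)\|_{W^{1,\infty}(\Omega)}\le\kappa\qquad\text{for }0\le s\le t.
\]
It is positive if $\delta$ is small. On $[0,t^*)$ the solution $\tilde u$ has values in $K$ and
$|\nabla\tilde u|\le\omega$. Proposition~\ref{PropTame} gives $|\tilde u(t)|_m\le C(r)$ there, and then
Lemma~\ref{LemLip} gives $\|\tilde u(t)-u(t)\|_{\cH^2}\le C(r)\delta$. By \eqref{Agmon} we arrive at
\[
 \|\tilde u(t)-u(t)\|_{W^{1,\infty}(\Omega)}\le C(r)\sqrt\delta\le\kappa/2\qquad\text{for }0\le t<t^*,
\]
provided that $\delta=\delta(r)$ is small enough. Assertion~(2) now implies $t^*<\tilde T_+$, and
continuity forces $t^*=T$.

All solutions with data in the ball therefore exist beyond $T$. On $[0,T]$ they have values in $K$ and
$\cG_m$-norm at most $C(r)$. The Lipschitz estimate follows from Lemma~\ref{LemLip}, and continuity
at each point of the ball follows from Lemma~\ref{LemConv}.
\end{proof}

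\begin{rem}
We compare this statement with Theorem~7.3 of \cite{SS}. There $\chi$ and $\sigma$ are also assumed
to have limits as $|x|\to\infty$ and $y\to0$, which we did not need. The Lipschitz estimate in
\cite{SS} has the larger norms $\|\cdot\|_{\cH^m}$ and $|\cdot|_{m-1}$ in the first two terms. Its
constant is written as $C(\chi,\sigma,m,r,T_+-t_0,\kappa_0)$, where $\kappa_0$ is the distance of the
values of $u_0$ from $\partial\cU_\pm$ and the radius $r$ is left unspecified. We have spelled out an
admissible choice of $r$.

Any admissible choice has to depend on $T$. Indeed, let $G$ be bounded, $\cU_\pm=\{H_1<1\}$,
$\chi=I$, $\sigma(u)u=-(0,H_2(1-H_1)^{-1}e_2)$, $f=(0,e_1)$, and $g=0$. The solutions $\bE=0$,
$\bH=(t,\epsilon(1-t)^{-1},0)$ all have $T_+=1$, and the Lipschitz constant on $[0,T]$ is unbounded as
$T\nearrow1$.
\end{rem}

\end{document}
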